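# Hamiltonian circle actions with two fixed components: stabilizers and the almost minimal case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the circle act effectively and in a Hamiltonian way on a closed symplectic manifold $M$ with exactly two fixed components $X$ and $Y$. We prove that every finite stabilizer has order at most two, which answers a question of Li and Tolman. When $\dim X+\dim Y=\dim M$, we determine the weights, the integral cohomology rings and the Chern classes with no further hypothesis. They are those of an even-dimensional quadric, of the Lagrangian Grassmannian $LG(3,6)$, or of a bundle of projective spaces or of odd-dimensional quadrics over a surface.

## 1. Introduction

Throughout, $(M,\omega)$ is a closed connected symplectic manifold with an effective Hamiltonian circle action. Its fixed set has exactly two components, the minimum $X$ and the maximum $Y$ of the moment map $\phi$. One always has $\dim X+\dim Y\ge \dim M-2$. The action is *minimal* if equality holds, and *almost minimal* if $\dim X+\dim Y=\dim M$.

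### Previous results

**Stabilizers.** Li and Tolman [LT] proved that no stabilizer $\mathbb Z_k$ with $k>6$ occurs. They excluded $k>2$ when all even Betti numbers of $X$ equal one [LT, Proposition 7.9]. In their introduction they asked whether $k>2$ can occur in general.

**Minimal actions.** These have the integral cohomology ring and Chern classes of a projective space or of an odd-dimensional quadric [LT], and they are simply connected [LOS].

**Almost minimal actions.** Li [Li, Theorem 1.6] assumed that $\dim M>4$, that $[\omega]$ is primitive integral, and that $H^{\rm even}(X;\mathbb Z)$ and $H^{\rm even}(Y;\mathbb Z)$ are both truncated polynomial rings generated by $[\omega]$. Under these hypotheses, Li proved that the action is semifree and that the integral cohomology rings and Chern classes are those of the quadric $Q^{2n}=\widetilde G_2(\mathbb R^{2n+2})$. Hausmann and Holm [HH] treated the case where a fixed component has codimension two. An algebro-geometric analogue of the semifree case is a theorem of Occhetta and Wiśniewski on varieties with two projective bundle structures [OW].

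To my knowledge these are the best previous results on both problems.

### New results

**Theorem A.** *Every finite stabilizer in $M$ is trivial or $\mathbb Z_2$.*

There is no hypothesis on dimensions or on cohomology. The bound is sharp, as models (2) and (4) below show.

The following projective manifolds carry almost minimal actions. We list the weights on the normal bundle of $X$. The letter $\Sigma$ denotes a closed Riemann surface of any genus.

1. The quadric $Q^{2n}=\{\sum_{i=0}^n x_iy_i=0\}\subset\mathbb{CP}^{2n+1}$ with $n\ge2$, where the circle scales the $y_i$. Here $X\cong Y\cong\mathbb{CP}^n$ and all weights are $1$.
2. The Lagrangian Grassmannian $LG(3,6)$, where the circle acts on a symplectic basis $e_1,e_2,e_3,f_1,f_2,f_3$ with weights $1,0,0,-1,0,0$. An invariant Lagrangian $L$ contains exactly one of $e_1,f_1$, so $X\cong Y\cong LG(2,4)=Q^3$. The tangent space at $L$ is $\operatorname{Sym}^2L^*$, so the weights are $(1,1,2)$.
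3. A projective bundle $\mathbb P(V\oplus W)\to\Sigma$, where the circle scales $W$. Here $X=\mathbb P(V)$, $Y=\mathbb P(W)$, and all weights are $1$.
4. The quadric bundle $\{[x:z:\xi]\mid \xi(x)=z^2\}\subset\mathbb P(V\oplus\mathcal O\oplus V^*)\to\Sigma$ with $\operatorname{rank}V\ge2$, where the circle acts on the three summands with weights $0,1,2$. Here $X=\mathbb P(V)$, $Y=\mathbb P(V^*)$, and the weights are $(1,2,\dots,2)$.

We say that two actions *have the same data* if they have the same weights and there are ring isomorphisms between their respective rings
$$H^*(X;\mathbb Z),\qquad H^*(Y;\mathbb Z),\qquad H^*(M;\mathbb Z),\qquad H^*_{S^1}(M;\mathbb Z)$$
with the following properties. They commute with the restriction maps. They preserve the Chern classes of $X$, $Y$ and $M$, the equivariant Chern classes of $M$, and the Chern classes of every weight subbundle of the two normal bundles.

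**Theorem B.** *Every almost minimal action has the same data as one of the models (1)–(4). In particular $b_2(M)\le2$. If $b_2(M)=1$, then the model is (1) or (2), and $M$, $X$ and $Y$ are simply connected.*

Li's hypotheses imply $b_2(M)=1$ and exclude model (2), so Theorem B contains [Li, Theorem 1.6]. It shows that $b_2(M)=1$ alone gives all the conclusions of that theorem, except in real dimension $12$. In that dimension there is exactly one other possibility, $LG(3,6)$. It also shows that the three equivalent conditions of [Li, Theorem 1.5] always hold under the hypotheses of that theorem.

**Corollary C.** *Suppose that $M$ is Kähler, the action is holomorphic and almost minimal, and $b_2(M)=1$. Then $M$ is equivariantly biholomorphic to model (1) or (2). After rescaling $\omega$, it is also equivariantly symplectomorphic to that model.*

As in [Li], we do not determine the diffeomorphism type in the general symplectic case.

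### Methods

The reduced space fibres over both $X$ and $Y$. The ideas of comparing these two fibrations, and of factoring Euler classes using roots of unity, come from [LT] and [Li]. We add two tools.

- A Gromov–Witten invariant on a fibre product of two reduced spaces bounds the degrees of the weight subbundles (Proposition 3.2).
- In the almost minimal case the reduced space is a cycle of codimension two in $X\times Y$. This gives generators for $H^*(X;\mathbb Z)$ (Lemma 5.1).

## 2. The reduced spaces

Normalize $\omega$ and $\phi$ so that $\phi(X)=0$ and $\phi(Y)=1$. Write $\dim X=2a$ and $\dim Y=2b$. Cohomology has real coefficients unless stated otherwise. Let $t\in H^2_{S^1}(\mathrm{pt};\mathbb Z)$ be the first Chern class of the representation of weight one, and let $e(\cdot)$ denote the equivariant Euler class. Projective bundles parametrize lines.

Decompose the normal bundles as $N_X=\bigoplus E_w$ and $N_Y=\bigoplus F_w$, where $E_w$ has weight $w>0$ and $F_w$ has weight $-w$. We use the following result.

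**Fact** ([LT, Lemma 7.1 and Proposition 7.5]). *There is an integer $N$ such that $E_w$ and $F_w$ are nonzero exactly for $1\le w\le N$. If $N\ge2$, then $a=b$.*

Theorem A asserts that $N\le2$. Reversing the action exchanges $X$ and $Y$, so each statement below has a symmetric version.

For $1\le k\le N$, let $M_k$ be the submanifold fixed by $\mathbb Z_k$. Each of its components contains a fixed point. The component containing $X$ is larger than $X$, so it also contains $Y$. Hence $M_k$ is connected. If $N\ge2$, computing $\dim M_k$ at $X$ and at $Y$ for $k=N,\dots,1$ shows that $E_w$ and $F_w$ have the same rank, which we call $m_w$.

Identify the regular levels of $\phi$ by an invariant gradient flow. Put $S_k=M_k\cap\phi^{-1}(1/2)$ and $Z_k=S_k/S^1$. The manifold $S_k$ is the sphere bundle of both $\bigoplus_{k\mid w}E_w$ and $\bigoplus_{k\mid w}F_w$. We therefore have two bundles of weighted projective spaces,
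$$p:Z_k\to X,\qquad q:Z_k\to Y.$$
With $A=H^*(X)$ and $B=H^*(Y)$, the Gysin sequences give
$$H^*(Z_k)=H^*_{S^1}(S_k)=A[t]\Big/\Big(\prod_{k\mid w}e(E_w)\Big)=B[t]\Big/\Big(\prod_{k\mid w}e(F_w)\Big).\tag{2.1}$$
By the Duistermaat–Heckman theorem, the reduced form $\omega_s$ at level $s\in(0,1)$ has class $p^*[\omega]+st$.

Write $S=S_1$, $Z=Z_1$, $R=H^*(Z)$, $e_X=e(N_X)$ and $e_Y=e(N_Y)$. We regard $A$ and $B$ as subrings of $R$.

An equivariant bundle on $M_k$, restricted to $S_k$, is a pullback both from $X$ and from $Y$. For the bundle $TM$ this gives an identity of equivariant Chern characters in $R$:
$$\operatorname{ch}TX+\operatorname{ch}N_X=\operatorname{ch}TY+\operatorname{ch}N_Y.\tag{2.2}$$
For the $\mathbb Z_k$-isotypic summands of the normal bundle of $M_k$, it gives equivariant isomorphisms over $S_k$:
$$\bigoplus_{w\equiv i}p^*E_w\cong\bigoplus_{w\equiv-i}q^*F_w\qquad(i\not\equiv0).\tag{2.3}$$
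Here and in Lemma 2.1, congruences are modulo $k$.

Suppose now that both normal bundles have complex rank at least two. This is automatic if $N\ge2$. By Morse–Bott theory, the inclusions of $X$ and $Y$ in $M$ then induce isomorphisms on $\pi_1$ and on ordinary and equivariant integral cohomology in degrees at most two. We use them to identify $H^i(X)=H^i(M)=H^i(Y)$ for $i\le2$.

Each $x\in H^2(M)$ has a unique equivariant extension that restricts to $x$ on $X$. Its restriction to $Y$ has the form $x-\lambda(x)t$. This defines a linear form $\lambda$ on $H^2(M)$, with
$$q^*x=p^*x+\lambda(x)t,\qquad \lambda([\omega])=1.\tag{2.4}$$
Put $\lambda_w=\lambda(c_1(E_w))$ and $\lambda'_w=\lambda(c_1(F_w))$.

**Lemma 2.1.** *Let $1\le k\le N$.*

(a) *If $x$ is integral, then $\lambda(x)\in k\mathbb Z$.*

(b) *If $k\ge2$ and $\sum_{k\mid w}m_w\ge2$, then for $i\not\equiv0$,*
$$\sum_{w\equiv i}\lambda_w=\sum_{w\equiv i}\lambda'_w=\sum_{w\equiv i}wm_w+\sum_{w\equiv-i}wm_w.$$

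(c) *If $k\ge2$ and $\sum_{k\mid w}m_w=1$, then $j_k=q\circ p^{-1}:X\to Y$ is a diffeomorphism, and*
$$j_k^*x=x-\frac{\lambda(x)}k\,c_1(E_k),\qquad j_k^*c_1(F_k)=-c_1(E_k),\qquad \lambda_k=\lambda_k'\in\{0,2k\}.$$
*If moreover $\lambda_k=0$, then $\sum_{w\equiv i}\lambda_w=\sum_{w\equiv-i}\lambda'_w$ for $i\not\equiv0$.*

*Proof.* (a) A gradient line with stabilizer $\mathbb Z_k$ sweeps out a sphere. By localization, the integral of $x$ over this sphere is $\lambda(x)/k$.

(b) Take equivariant first Chern classes in (2.3) and restrict to a fibre of $q$. On this fibre $t\ne0$ and $p^*x=-\lambda(x)t$. This gives the formula for the $\lambda_w$. The one for the $\lambda_w'$ is symmetric.

(c) The fibres of $p$ and $q$ are points. On $Z_k$ we have $kt=-p^*c_1(E_k)=q^*c_1(F_k)$, which with (2.4) gives the first two formulas. The map $j_k^*$ is an automorphism of the integral lattice, so its determinant $1-\lambda_k/k$ is $\pm1$. Hence $\lambda_k\in\{0,2k\}$. Since $\lambda\circ j_k^*=(1-\lambda_k/k)\lambda$, the second formula gives $\lambda_k'=\lambda_k$.

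If $\lambda_k=0$, then $\lambda\circ j_k^*=\lambda$, and $\lambda$ kills $t\in H^2(Z_k)=H^2(X)$. Apply $\lambda$ to the first Chern classes in (2.3). ∎

## 3. An inequality from Gromov–Witten theory

We use two standard properties of the genus zero Gromov–Witten invariants of an arbitrary closed symplectic manifold $P$ [FO, LiT, Si]. Let $0\neq\Gamma\in H_2(P;\mathbb Z)$.

**(GW1)** The invariants depend only on the deformation class of the symplectic form. If one of them is nonzero in class $\Gamma$, then $\Gamma$ is represented by a stable map for every tame almost complex structure. Hence $\Gamma$ has positive area for every form in the deformation class.

**(GW2)** Let $K_0,K_1\subset P$ be closed cooriented submanifolds. Suppose that, for some tame almost complex structure, there is exactly one two-pointed genus zero stable map of class $\Gamma$ with marked points in $K_0$ and $K_1$. Suppose that it is an embedded Fredholm regular sphere, and that at this sphere the evaluation map is transverse to $K_0\times K_1$. Then the corresponding invariant is $\pm1$.

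Let $E$ be a Hermitian bundle over a closed symplectic manifold $(W,\sigma)$. A unitary connection on $E$ determines a closed two-form $\eta$ on $\mathbb P(E)$, the Chern form of $\mathcal O(1)$. It is the Fubini–Study form on each fibre, and it makes the horizontal and vertical spaces orthogonal.

For small $\varepsilon>0$ the form $\sigma+\varepsilon\eta$ is symplectic. We call it a *standard form*. Its deformation class depends only on $E$ and on the deformation class of $\sigma$. The connection also lifts any $\sigma$-tame almost complex structure to $\mathbb P(E)$. The lift makes the projection holomorphic, and it is tamed by the standard form when $\varepsilon$ is small.

**Lemma 3.1.** *Let $W$ be a closed symplectic manifold, and let $q:\mathbb P(F)\to W$ be a projective bundle with fibre $\mathbb{CP}^r$, $r\ge1$. Let $\ell$ be the class of a line in a fibre. Let $E\to\mathbb P(F)$ be a complex vector bundle of rank $\rho\ge1$, and put*
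$$d=\left\lceil (c_1(E)\cdot\ell)/\rho\right\rceil.$$
*Let $\pi:P=\mathbb P(E)\to\mathbb P(F)$ be the projection and $L\subset\pi^*E$ the tautological line bundle. Let $\Gamma$ be the class with $\pi_*\Gamma=\ell$ and $c_1(L)\cdot\Gamma=d$. Then $P$, with an iterated standard form, has a nonzero genus zero invariant in class $\Gamma$.*

*Proof.* Fix a line $\Lambda$ in a fibre of $q$, and two distinct points $z_0,z_1\in\Lambda$. Complex vector bundles on $S^2$ are classified by rank and degree, and a connection over $\Lambda$ extends to all of $\mathbb P(F)$. We may therefore choose the connection on $E$ so that, holomorphically,
$$E|_\Lambda=\mathcal O(d)^{h}\oplus\mathcal O(d-1)^{\rho-h},\qquad1\le h\le\rho.$$
Use the lifted almost complex structures, for which $q$ and $\pi$ are holomorphic.

*The constraints.* Let $L_0$ be the first summand $\mathcal O(d)$, and put
$$K_0=\mathbb P\big((L_0\oplus\mathcal O(d-1)^{\rho-h})_{z_0}\big).$$
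Choose a smooth section of $\mathcal O(1)^{\oplus r}$ over $\mathbb P(F)$ that is transverse to zero and that, on the chosen fibre, consists of linear forms cutting out $z_1$. Let $K_1$ be the preimage in $P$ of its zero set.

*Uniqueness.* Consider a stable map of class $\Gamma$ satisfying these constraints. Its projection to $W$ has zero area, so it is constant. Its projection to $\mathbb P(F)$ thus lies in the chosen fibre, has degree one, and passes through $z_0$ and $z_1$. So one component is a section over $\Lambda$, and all other components lie in fibres of $\pi$.

The section is a line subbundle of $E|_\Lambda$, which has degree at most $d$. The class $c_1(L)$ is negative on every nonconstant curve in a fibre of $\pi$. Since $c_1(L)\cdot\Gamma=d$, there are no such curves, and the subbundle has degree $d$. It is therefore a constant subbundle of $\mathcal O(d)^h$, and the constraint $K_0$ forces it to be $L_0$. There are no constant components either, because the two marked points have different images. So there is exactly one stable map, and it is an embedded sphere.

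*Regularity.* Since $\pi$ and $q$ are holomorphic, the linearized Cauchy–Riemann operator preserves the filtration $\ker d\pi\subset\ker d(q\pi)\subset TP$. On the graded pieces it induces the Dolbeault operators of
$$\mathcal O^{h-1}\oplus\mathcal O(-1)^{\rho-h},\qquad \mathcal O(2)\oplus\mathcal O(1)^{r-1},\qquad \mathcal O^{\dim_{\mathbb C}W}.$$
All three are surjective, so the sphere is regular.

*Transversality.* Near this sphere, the two-pointed moduli space has complex dimension $\dim_{\mathbb C}W+2r+h-1$. This equals the complex codimension of $K_0\times K_1$. It remains to show that a first-order deformation satisfying the linearized constraints is trivial.

Keep the two marked points of the domain fixed. The component of the deformation in the third piece is constant and vanishes at $z_0$, so it is zero. Its component in the second piece then vanishes at $z_0$ and $z_1$, so it is removed by a reparametrization fixing these points. What remains is a constant section of $\mathcal O^{h-1}$, which the constraint $K_0$ forces to vanish. Now (GW2) applies. ∎

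**Proposition 3.2.** *Suppose $N\ge2$. Let $N/2<k,w\le N$, and suppose $m_k\ge2$. Then*
$$k\left\lceil\frac{\lambda_w}{k\,m_w}\right\rceil\le w.$$

*Proof.* Since $k>N/2$, the space $Z_k=\mathbb P(E_k)=\mathbb P(F_k)$ is a smooth manifold. Its reduced forms $\omega_s$ are a path of symplectic forms. By the local normal form near an extremum (see [GS]), $\omega_s$ is a standard form on $\mathbb P(E_k)$ for $s$ near $0$, and a standard form on $\mathbb P(F_k)$ for $s$ near $1$. The same holds for $Z_w$.

Consider the fibre product
$$P=Z_k\times_XZ_w,$$
with projections $\pi_1:P\to Z_k$ and $\pi_2:P\to Z_w$. It is the bundle $\mathbb P(p^*E_w)$ over $Z_k$, and also the bundle $\mathbb P(p^*E_k)$ over $Z_w$.

Connections on $E_k$ and $E_w$ give forms $\omega|_X+\varepsilon_1\eta_1+\varepsilon_2\eta_2$ on $P$. The horizontal space and the two vertical spaces are mutually orthogonal for these forms. So the forms are symplectic for all small $\varepsilon_1,\varepsilon_2>0$, whatever their ratio. For $\varepsilon_2\ll\varepsilon_1$ they are standard over $Z_k$, and for $\varepsilon_1\ll\varepsilon_2$ they are standard over $Z_w$. Consequently the standard forms over $(Z_k,\omega_s)$ and over $(Z_w,\omega_{s'})$, for all $s,s'\in(0,1)$, lie in a single deformation class.

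Let $\ell$ be the class of a line in a fibre of $q:Z_k\to Y$. Then $t\cdot\ell=-1/k$, so (2.4) gives $p^*x\cdot\ell=\lambda(x)/k$. Apply Lemma 3.1 with $W=Y$, $F=F_k$ and $E=p^*E_w$. It gives a class $\Gamma$ with a nonzero invariant such that
$$\pi_{1*}\Gamma=\ell,\qquad c_1(L)\cdot\Gamma=d=\left\lceil\frac{\lambda_w}{km_w}\right\rceil.$$
Here $c_1(L)=-w\,\pi_2^*t$.

By (GW1), $\Gamma$ has positive area for the standard forms over $(Z_w,\omega_s)$. Letting the size of the fibre tend to zero, we obtain
$$0\le\pi_2^*(p^*[\omega]+st)\cdot\Gamma=\frac1k-\frac{sd}{w}\qquad(0<s<1).$$
Now let $s\to1$. ∎

## 4. Proof of Theorem A

Suppose that $N\ge3$, and put $k=N-1$. Both $k$ and $N$ exceed $N/2$. By (2.3) modulo $N$ we have $m_1=m_k$. Call this number $m$.

**Case 1: $m_N\ge2$.** Lemma 2.1(b) modulo $N$ gives $\lambda_k=km+m=Nm$. Proposition 3.2, applied to the pair $(N,k)$, then gives $N\le k$. This is false.

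From now on $m_N=1$. By Lemma 2.1(c), $\lambda_N=\lambda_N'\in\{0,2N\}$.

**Case 2: $m_N=1$ and $m\ge2$.** Proposition 3.2 for the pair $(k,N)$ gives $\lambda_N\le N$. Hence $\lambda_N=\lambda_N'=0$, and Lemma 2.1(c) modulo $N$ gives $\lambda_k=\lambda_1'$.

The weights congruent to $1$ modulo $k$ are $1$ and $N$, with total multiplicity $m+1$. By (2.3), the weights congruent to $-1$ modulo $k$ also have total multiplicity $m+1$. Each of them is at least $k-1$. So Lemma 2.1(b) modulo $k$ gives
$$\lambda_k=\lambda'_1+\lambda_N'\ge m+N+(k-1)(m+1)=k(m+2).$$
But Proposition 3.2 for the pair $(k,k)$ gives $\lambda_k\le km$, a contradiction.

From now on $m_N=m=1$. By Lemma 2.1(c) and (a), the number $\lambda_k=\lambda_k'$ lies in $\{0,2k\}$ and is divisible by $N$. Hence $\lambda_k=\lambda_k'=0$.

**Case 3: $m_N=m=1$ and $N\ge4$.** Since $k$ divides $\lambda_N$ but does not divide $2N$, we have $\lambda_N=\lambda_N'=0$. Apply the last statement of Lemma 2.1(c), both modulo $N$ and modulo $k$. It gives
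$$\lambda_1=\lambda_k'=0,\qquad \lambda_{w+1}=\lambda'_{k-w}=\lambda_w\quad(1\le w\le k-1).$$
Thus all the $\lambda_w$ vanish. But $2$ and $4$ are weights, so Lemma 2.1(b) applies modulo $2$. It gives $\sum_{w\text{ odd}}\lambda_w>0$, a contradiction.

**Case 4: the weights are $(1,2,3)$.** Write $x_w=c_1(E_w)$ and $y_w=c_1(F_w)$, viewed in $H^2(M)$. We know that $\lambda(x_2)=\lambda(y_2)=0$ and $\lambda(x_3)=\lambda(y_3)\in\{0,6\}$. The maps $j_2^*$ and $j_3^*$ fix $\ker\lambda$, so $y_2=-x_2$. Taking first Chern classes in (2.3) modulo $3$ gives
$$x_1=x_3-x_2,\qquad y_1=y_3+x_2.$$
We view $H^2(M)$ inside $R$ by means of $p^*$. By (2.1), $R$ is free over $A$ on $1,t,t^2$.

*Suppose that $\lambda(x_3)=6$.* Then $-x_3=j_3^*y_3=y_3-2x_3$, so $y_3=x_3$. By (2.4), the relations $e_X=0$ and $e_Y=0$ in $R$ become
$$(t+x_3-x_2)(2t+x_2)(3t+x_3)=0,$$
$$(5t+x_3+x_2)(2t+x_2)(3t+x_3)=0.$$
Five times the first minus the second is
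$$(4x_3-6x_2)(2t+x_2)(3t+x_3)=0.$$
The coefficient of $t^2$ gives $4x_3=6x_2$. Applying $\lambda$ gives $24=0$, a contradiction.

*Suppose that $\lambda(x_3)=0$.* Put
$$\delta=\frac{x_2}2-\frac{x_3}3,\qquad z=j_2^*[\omega]=[\omega]-\frac{x_2}2.$$
Since $j_2$ is a diffeomorphism, $z^a\ne0$ in $A$. The diffeomorphism $j_2^{-1}j_3$ of $X$ acts on $H^2(X)$ by $x\mapsto x+\lambda(x)\delta$, and its square preserves the orientation. Hence $(z+2i\delta)^a=z^a$ for every integer $i$. It follows that $\delta^iz^{a-i}=0$ for $1\le i\le a$.

Put $\tau=t+x_2/2$. Then
$$q^*[\omega]=z+\tau,\qquad e_X=6\tau(\tau-\delta)(\tau-3\delta).$$
In the basis $1,\tau,\tau^2$ of $R$ over $A$, the coefficient of $\tau^2$ in $\tau^{i+2}$ is a real multiple of $\delta^i$. So the coefficient of $\tau^2$ in $(z+\tau)^{a+2}$ is $\binom{a+2}2z^a\ne0$. But $(q^*[\omega])^{a+2}=0$, because $\dim Y=2a$. This contradiction proves Theorem A. ∎

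## 5. Almost minimal actions: real cohomology and weights

From now on the action is almost minimal. Thus $\operatorname{rank}N_X=b$ and $\operatorname{rank}N_Y=a$.

Suppose first that $a=1$ (compare [HH]). Then $X$ is a surface and $N_Y$ is a line bundle of weight $-1$. The action is therefore semifree, and equivariantly
$$M=D(N_X)\cup_S(S\times_{S^1}D^2)\cong\mathbb P(\mathbb C\oplus N_X).$$
This is model (3). The equivariant Chern classes of $M$ and of the model agree over $D(N_X)$, and hence over $S$. In $H^*_{S^1}(S;\mathbb Z)=H^*(Y;\mathbb Z)$ we have $c_1(N_Y)=t$, and $c(Y)$ is the restriction of $c^{S^1}(M)$. So the classes agree over $Y$ too. Restriction to the fixed set is injective on integral equivariant cohomology for semifree Hamiltonian actions [LT, §2], so all the data agree. The case $b=1$ is symmetric.

**For the rest of the paper, assume $a,b\ge2$.** By Theorem A, $N\le2$. When $a=b$, we call this number $n$.

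Let $u\in A$ and $v\in B$ be the restrictions of $N[\omega]$, so that $v=u+Nt$ in $R$. The integral of $t^{b-1}$ over a fibre of $p$ is the reciprocal of the product of the weights. Hence
$$\int_{p^{-1}(\mathrm{pt})}v^{b-1}=\int_{q^{-1}(\mathrm{pt})}u^{a-1}=\nu,\qquad\text{where}\quad \nu=\begin{cases}1&\text{if }N=1,\\2^{m_1-1}&\text{if }N=2.\end{cases}$$

### 5.1 Generators

The space $Z$ is a closed oriented orbifold of dimension $2a+2b-2$, so it has an integral fundamental class. Poincaré duality on $X$ defines an integral Gysin map $p_*$, which satisfies the projection formula.

Let $D\in H^2(X\times Y;\mathbb Z)$ be Poincaré dual to $(p,q)_*[Z]$. There are no Tor terms in the Künneth formula in degree two, so
$$D=\alpha\otimes1+\theta+1\otimes\beta,$$
with $\alpha\in H^2(X;\mathbb Z)$, $\beta\in H^2(Y;\mathbb Z)$ and $\theta\in H^1(X;\mathbb Z)\otimes H^1(Y;\mathbb Z)$.

The operator $p_*q^*$ multiplies by $D$ and integrates over $Y$. In particular, it sends the class of a point of $Y$ to $\alpha$. Therefore
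$$\int_X\alpha\gamma=\int_{q^{-1}(\mathrm{pt})}p^*\gamma,\qquad \int_X\alpha u^{a-1}=\int_Y\beta v^{b-1}=\nu.\tag{5.1}$$
By Poincaré duality, it follows that
$$\alpha\gamma=0\quad\text{whenever }\gamma\in A\text{ vanishes on a fibre of }q.\tag{5.2}$$

**Lemma 5.1.** *Let $K=\mathbb R$ or $K=\mathbb Z$. Suppose that classes $\xi_0,\dots,\xi_{a-1}\in H^{\rm even}(X;K)$ restrict to a basis of the cohomology of a fibre of $q$. Suppose also that some $y\in H^{2b-2}(Y;K)$ has integral $1$ over a fibre of $p$. Then $H^*(X;K)$ is spanned by the classes $\xi_i$, the classes $\xi_i\alpha$, and the groups $\xi_iH^1(X;K)$.*

*Proof.* Let $\gamma\in H^*(X;K)$. The Leray–Hirsch theorem for $q$ gives $p^*\gamma=\sum p^*\xi_i\cdot q^*\gamma_i$ for some $\gamma_i\in H^*(Y;K)$. Then
$$\gamma=p_*(p^*\gamma\cdot q^*y)=\sum_i\xi_i\cdot p_*q^*(\gamma_iy).$$
By the formula for $D$, the image of $p_*q^*$ lies in $H^0(X;K)+H^1(X;K)+K\alpha$. ∎

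### 5.2 Real cohomology

**Lemma 5.2.** *One of the following holds.*

(I) *$b_2(M)=1$, $a=b=n$, $A=\mathbb R[u]/(u^{n+1})$ and $B=\mathbb R[v]/(v^{n+1})$. For some $c>0$, both $e_X$ and $e_Y$ are proportional to*
$$f=\sum_{i=0}^nv^{n-i}(-cu)^i.$$
*Moreover, $R=\mathbb R[u,v]/(f,u^{n+1})$ and $A\cap B=\mathbb R$.*

(II) *$b_2(M)=2$, and $\alpha=\beta$ spans $\ker\lambda$. The intersection $A\cap B$ is*
$$C=\mathbb R\oplus H^1(M)\oplus\mathbb R\alpha,$$
*with $\alpha^2=0$ and $\alpha H^1(M)=0$. There are real numbers $d_X,d_Y$ such that*
$$A=C[u]/(u^a-d_X\alpha u^{a-1}),\qquad B=C[v]/(v^b-d_Y\alpha v^{b-1}),\qquad R=A\otimes_CB.$$
*The class $e_X$ is proportional to $v^b-d_Y\alpha v^{b-1}$, and $e_Y$ is proportional to $u^a-d_X\alpha u^{a-1}$.*

*Proof.* Apply Lemma 5.1 over $\mathbb R$, with $\xi_i=u^i$ and $y=v^{b-1}/\nu$. It shows that $A$ is spanned by $u^i$, $u^iH^1(X)$ and $u^i\alpha$, for $0\le i<a$. In particular $b_2(M)\le2$. By (5.2), $\alpha H^1(X)=0$.

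*Suppose that $b_2(M)=1$.* By (5.1), $\alpha$ is a positive multiple of $u$. Hence $H^{2a-1}(X)=u^{a-1}H^1(X)=0$, and so $H^1(X)=0$. Thus $A=\mathbb R[u]/(u^{a+1})$, and similarly for $B$. Computing $\dim R$ in two ways gives $(a+1)b=(b+1)a$, so $a=b$.

Let $f\in A[v]$ be the monic scalar multiple of $e_X$. Since $v^{n+1}=0$ in $R$, we have $v^{n+1}=(v+cu)f$ in $A[v]$ for some $c$. This gives the formula for $f$ and the presentation of $R$. Applying $p_*$ to the relation $f=0$ gives
$$c\nu u=p_*v^n=\Big(\int_Yv^n\Big)\alpha,$$
so $c>0$. Up to scale, $f$ is the only homogeneous relation between $u$ and $v$ of polynomial degree at most $n$. So $e_Y$ is proportional to $f$. Since $f$ has mixed terms, $A\cap B=\mathbb R$.

*Suppose that $b_2(M)=2$.* If $x\in\ker\lambda$, then $p^*x=q^*x$, so
$$\nu x=p_*(xv^{b-1})=\Big(\int_Yxv^{b-1}\Big)\alpha.$$
Thus $\alpha$ spans $\ker\lambda$, and by symmetry so does $\beta$. Taking $x=\beta$ gives $\alpha=\beta$, and (5.2) gives $\alpha^2=0$.

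The maps $p^*$ and $q^*$ agree on $H^1(M)$. So products of classes of degree one lie in $\ker\lambda$, and $C$ is a subring of $A\cap B$.

The powers $1,u,\dots,u^{a-1}$ span $A$ over $C$. They are independent over $B$ by (2.1), so they form a basis of $A$ over $C$. The symmetric statement holds for $B$, and therefore the monomials $u^iv^j$ with $i<a$ and $j<b$ form a basis of $R$ over $C$. This gives the presentations and the equality $A\cap B=C$.

Finally, $v^b-d_Y\alpha v^{b-1}\in A[v]$ is monic of degree $b$ and vanishes in $R$. It is therefore proportional to $e_X$. The statement for $e_Y$ is symmetric. ∎

### 5.3 Weights

In case (I), put $C=\mathbb R$. In both cases, let $C^+$ be the part of $C$ of positive degree, and put $\bar R=R/C^+R$. Thus $\bar R=R$ in case (I), and $\bar R=\mathbb R[u,v]/(u^a,v^b)$ in case (II).

Suppose that we are in case (I) or that $N=2$. Then $e(E_w)$, taken modulo $C^+$, is a uniquely determined homogeneous polynomial in $u$ and $v$. We factor it over $\mathbb C$ as
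$$e(E_w)\equiv\prod_\zeta \frac wN(v-\zeta u).$$
We call the numbers $\zeta$ the *roots* of $E_w$. The factors $\frac wN(v-\zeta u)=wt+\frac wN(1-\zeta)u$ are formal equivariant Chern roots. Since $\lambda(u)=N$,
$$\lambda_w=w\sum_\zeta(1-\zeta).\tag{5.3}$$
The roots of $F_w$ are defined in the same way, with $u$ and $v$ exchanged.

**Lemma 5.3.** *One of the following holds.*

1. *Case (I) with $N=1$. The roots of $E_1$ are the solutions of $\zeta^{n+1}=(-1)^{n+1}$ other than $-1$.*
2. *Case (I) with $N=2$ and $n=3$. The roots of $E_1$ are $\pm\sqrt{-1}$, and the root of $E_2$ is $1$.*
3. *Case (II) with $N=1$.*
4. *Case (II) with $N=2$ and $m_1=1$. The root of $E_1$ is $-1$, and the roots of $E_2$ are the other solutions of $\zeta^n=(-1)^n$.*

*In cases 1, 2 and 4, $F_w$ has the same roots as $E_w$.*

*Proof.* Suppose that $N=1$ and that we are in case (I). Then $c_1(N_X)=(n-c)u$ and $c_1(N_Y)=(n-1/c)v$. By Lemma 2.1(a), both $c$ and $1/c$ are integers. So $c=1$, which is case 1.

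Now let $N=2$. In case (I), the roots of $E_1$ and $E_2$ together are the solutions of $\zeta^{n+1}=(-c)^{n+1}$ other than $-c$.

In case (II), the product of the polynomials $e(E_1)$ and $e(E_2)$ is proportional to $v^n$ modulo $u^n$. So the roots together are the solutions of $\zeta^n=\kappa$, for some real $\kappa$.

Each of $e(E_2)$ and $e(F_2)$ generates the kernel of $R\to H^*(Z_2)$, so they are proportional in $R$. Since $m_2<n$, the corresponding polynomials are proportional too. Hence the roots of $E_2$ are nonzero, and the roots of $F_2$ are their reciprocals. In particular, $\kappa\ne0$ in case (II).

In both cases, then, the $n$ roots at $X$ are distinct and have a common modulus $\mu>0$. The roots at $Y$ have modulus $1/\mu$. After exchanging $X$ and $Y$ if necessary, assume that $\mu\le1$.

*Suppose that $m_2\ge2$.* Lemma 2.1(b) gives $\lambda_1=2m_1$. By (5.3), the $m_1$ roots of $E_1$ have sum $-m_1$. Since $\mu\le1$, they all equal $-1$. Hence $m_1=1$ and $\mu=1$, and the same argument applies at $Y$. In case (I) we would have $c=1$, but then $-1$ is not a root. So we are in case 4.

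*Suppose that $m_2=1$.* By Lemma 2.1(c) and (5.3), the root of $E_2$ is $\pm1$. Suppose it is $-1$. Then $u+v$ agrees on $Z_2$ with an element of $C$ of degree two, so its square vanishes there. But $(u+v)/4$ is the class of the symplectic form $\omega_{1/2}$ on $Z_2$, and $\dim Z_2=2n\ge4$. This is impossible, so the root of $E_2$ is $1$.

It follows that the set $T$ of all roots is the same at $X$ and at $Y$:

- In case (II), $T$ consists of the $n$-th roots of unity.
- In case (I), $n$ is odd, and $T$ consists of the $(n+1)$-st roots of unity other than $-1$.

If $n=2$, we are in case 4. Let $n\ge3$. In $\bar R$ we have
$$6\operatorname{ch}_3(N_X)=\frac18\sum_{\zeta\in T}(v-\zeta u)^3+\frac78(v-u)^3.$$
The formula for $N_Y$ is obtained by exchanging $u$ and $v$. The mixed terms of the sum over $T$ vanish in case (II), and equal $-3(v^2u+vu^2)$ in case (I). In both cases they are symmetric in $u$ and $v$. So (2.2) implies that
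$$u^2v-uv^2\in\operatorname{span}(u^3,v^3)\quad\text{in }\bar R.$$
This is false in $\mathbb R[u,v]/(u^n,v^n)$ for $n\ge3$. In case (I), it forces $n=3$, which is case 2. ∎

## 6. Proof of Theorem B

We show that each case of Lemma 5.3 has the same data as a model with the same number. The next lemma reduces this to the fixed components. A subscript $0$ refers to a model $M_0$ with the same weights as $M$.

**Lemma 6.1.** *Suppose that $H^*(X;\mathbb Z)$ and $H^*(Y;\mathbb Z)$ are torsion-free. Suppose that an isomorphism $R\cong R_0$ of graded $\mathbb R[t]$-algebras carries these subrings onto $H^*(X_0;\mathbb Z)$ and $H^*(Y_0;\mathbb Z)$. Suppose also that it preserves the Chern classes of $TX$, $TY$, and all $E_w$ and $F_w$. Then $M$ and $M_0$ have the same data.*

*Proof.* The class $e_X$ is not a zero divisor in $H^*(X;\mathbb Z)[t]$. Hence
$$H^*_{S^1}(S;\mathbb Z)=H^*(X;\mathbb Z)[t]/(e_X).$$
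By the Mayer–Vietoris sequence, $H^*_{S^1}(M;\mathbb Z)$ is the ring of pairs in $H^*(X;\mathbb Z)[t]\oplus H^*(Y;\mathbb Z)[t]$ that have the same image in $H^*_{S^1}(S;\mathbb Z)$.

In every model with $a,b\ge2$, the ring $H^*(Y_0;\mathbb Z)$ is generated in degrees less than $2b$. In those degrees $H^*_{S^1}(S;\mathbb Z)$ is torsion-free and embeds in $R$. So the map $H^*(Y;\mathbb Z)[t]\to H^*_{S^1}(S;\mathbb Z)$ is determined by the inclusion $H^*(Y;\mathbb Z)\subset R$.

The rings of pairs for $M$ and $M_0$ therefore coincide, and so do the equivariant Chern classes. Finally, $t$ is not a zero divisor in this ring, so the Gysin sequence gives $H^*(M;\mathbb Z)=H^*_{S^1}(M;\mathbb Z)/(t)$. ∎

### 6.1 Cases 1 and 2

Let $M_0$ be $Q^{2n}$ in case 1 and $LG(3,6)$ in case 2. Lemmas 5.2 and 5.3 apply to both $M$ and $M_0$. They give an isomorphism $R\cong R_0$ that preserves $u$, $v$, and the Chern classes of all $E_w$ and $F_w$.

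Since $A\cap B=\mathbb R$, the identity (2.2) determines $\operatorname{ch}TX$ and $\operatorname{ch}TY$. So the isomorphism also preserves the real Chern classes of $X$ and $Y$.

Both $X$ and $X_0$ have Euler characteristic $n+1$. Comparing top Chern classes gives $\int_Xu^n=\int_{X_0}u^n$. In the model, a gradient sphere with stabilizer $\mathbb Z_N$ is a line, so $u$ is the hyperplane class. Hence $\int_Xu^n$ equals $1$ in case 1 and $2$ in case 2. In both cases this number is $\nu$. By (5.1), the integral class $\alpha$ therefore has real image $u$. Likewise $\beta$ has real image $v$. Note also that $H^1(X;\mathbb Z)=0$.

**Case 1.** The fibres of $p$ and $q$ are copies of $\mathbb{CP}^{n-1}$. Apply Lemma 5.1 over $\mathbb Z$ with $\xi_i=\alpha^i$ and $y=\beta^{n-1}$. It shows that the powers of $\alpha$ span $H^*(X;\mathbb Z)$. So $H^*(X;\mathbb Z)=\mathbb Z[u]/(u^{n+1})$.

**Case 2.** The fibres are copies of $\mathbb P(1,1,2)$, whose integral cohomology is $\mathbb Z$ in degrees $0,2,4$ and zero otherwise. On a fibre of $q$, the class $\alpha^2$ has integral $2$, so $\alpha$ generates $H^2$. By Lemma 5.3, $c_2(E_1)$ has real image $u^2/2$, so it generates $H^4$ of the fibre.

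Apply Lemma 5.1 over $\mathbb Z$ to the classes $1,\alpha,c_2(E_1)$, with $y=c_2(F_1)$. It shows that $H^{\rm odd}(X;\mathbb Z)=0$ and $H^2(X;\mathbb Z)=\mathbb Z\alpha$. The torsion subgroups of $H^i(X;\mathbb Z)$ and $H^{7-i}(X;\mathbb Z)$ are isomorphic, so there is no torsion. By Poincaré duality, $H^*(X;\mathbb Z)$ has basis $1,u,u^2/2,u^3/2$, as for $Q^3$.

In both cases the same argument applies to $Y$. Lemma 6.1 shows that $M$ has the same data as $M_0$.

### 6.2 Cases 3 and 4

Here $\nu=1$. The fibres of $p$ and $q$ are homeomorphic to complex projective spaces. For $\mathbb P(1,2,\dots,2)$, a homeomorphism is given by squaring the first coordinate.

**Step 1: $\alpha$ is primitive modulo torsion.** We compute in $\bar R$. In case 3, Lemma 5.2 gives $\operatorname{ch}N_X=be^v$ and $\operatorname{ch}N_Y=ae^u$. In case 4, Lemma 5.3 and the relations $u^n=v^n=0$ give
$$\operatorname{ch}E_1=\operatorname{ch}F_1,\qquad \operatorname{ch}E_2=ne^v-e^{u+v},\qquad\operatorname{ch}F_2=ne^u-e^{u+v}.$$
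In both cases, (2.2) then yields $\operatorname{ch}TX\equiv ae^u$. Equivalently,
$$c(X)\equiv(1+u)^a\pmod{C^+}.\tag{6.1}$$

Suppose that $\alpha=d\alpha'$ modulo torsion, with $\alpha'$ integral and $d\geq1$. Since $\alpha C^+=0$, we obtain
$$\int_X(e^{\alpha'}-1)\operatorname{td}(X)=\frac1d\int_X\alpha\Big(\frac u{1-e^{-u}}\Big)^a=\frac1d.$$
The left side is an integer, by the index theorem on the almost complex manifold $X$. So $d=1$.

**Step 2: $u$ can be made integral.** All finite stabilizers lie in $\mathbb Z_N$. So the representation of weight $N$ defines a line bundle on the space $Z$, and $v-u=Nt$ is an integral class there. Its Gysin image in $H^4(X\times Y)$ is the integral class $D\cdot(1\otimes v-u\otimes1)$. The component of this class in $H^2(X)\otimes H^2(Y)$ is
$$\alpha\otimes v-u\otimes\alpha.$$
By Step 1, there is a class $\sigma\in H_2(Y;\mathbb Z)$ with $\alpha\cdot\sigma=1$. The slant product with $\sigma$ shows that $u-(v\cdot\sigma)\alpha$ is integral.

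Thus some integral class $x\in H^2(M)$ has $\lambda(x)=N$. Replace $u$ and $v$ by the restrictions of such a class. In case 4, choose $x=c_1(E_1)$, which has $\lambda(x)=2$ by (5.3). This changes $u$ and $v$ by the same multiple of $\alpha$. So (5.1), (6.1) and the statements of Lemmas 5.2 and 5.3 remain valid, with new values
$$d_X=\int_Xu^a\in\mathbb Z,\qquad d_Y=\int_Yv^b\in\mathbb Z.$$

**Step 3: the integral rings.** Since $\nu=1$, Lemma 5.1 applies over $\mathbb Z$ with $\xi_i=u^i$ and $y=v^{b-1}$. Let $h_1,h_2,\dots$ be a basis of $H^1(M;\mathbb Z)$. Then $H^*(X;\mathbb Z)$ is spanned by
$$u^i,\quad h_ju^i,\quad\alpha u^i\qquad(0\le i<a).$$
These classes are independent over $\mathbb R$ by Lemma 5.2. So they form a basis, and there is no torsion.

By Poincaré duality, the skew form $(h,h')\mapsto\int_Xhh'u^{a-1}$ on $H^1(M;\mathbb Z)$ is unimodular. Hence
$$C_{\mathbb Z}=\mathbb Z\oplus H^1(M;\mathbb Z)\oplus\mathbb Z\alpha$$
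is isomorphic to the cohomology ring of a closed oriented surface $\Sigma$. The same argument applies to $Y$, so
$$H^*(X;\mathbb Z)=\frac{C_{\mathbb Z}[u]}{(u^a-d_X\alpha u^{a-1})},\qquad H^*(Y;\mathbb Z)=\frac{C_{\mathbb Z}[v]}{(v^b-d_Y\alpha v^{b-1})}.$$

**Step 4: the normal bundles and the model.** In case 3, Lemma 5.2 gives $e_X$ and $e_Y$, and hence the Chern classes of $N_X$ and $N_Y$, in terms of $d_X$ and $d_Y$. Let $M_0=\mathbb P(V\oplus W)$ over $\Sigma$, where $V$ and $W$ have ranks $a,b$ and degrees $-d_X,-d_Y$.

In case 4, our choice of $x$ gives $e(E_1)=(u+v)/2$. This class divides $v^n-d_Y\alpha v^{n-1}$ in $A[v]$. Setting $v=-u$ gives $d_X+d_Y=0$.

By Lemma 5.3, $e(F_1)=(u+v)/2+\varepsilon\alpha$ for some real $\varepsilon$. This class divides $u^n-d_X\alpha u^{n-1}$ in $B[u]$. Setting $u=-v-2\varepsilon\alpha$ gives $d_X+d_Y+2n\varepsilon=0$, so $\varepsilon=0$. The classes $e(E_2)$ and $e(F_2)$ are now determined by division. Let $M_0$ be model (4) over $\Sigma$, with $V$ of rank $n$ and degree $-d_X$.

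In both cases, the same analysis applies to $M_0$ with $x=c_1(\mathcal O(1))$, and it gives the same numbers $d_X,d_Y$. We obtain an isomorphism $R\cong R_0$ that preserves the integral subrings and the Chern classes of all $E_w$ and $F_w$.

**Step 5: the tangent bundles.** Identify $R$ with $R_0$. By (2.2),
$$\operatorname{ch}TX-\operatorname{ch}TX_0=\operatorname{ch}TY-\operatorname{ch}TY_0.$$
This class lies in $A\cap B=C$, so it equals $\kappa\alpha$ for some real $\kappa$. Hence $c(X)=c(X_0)(1+\kappa\alpha)$. By (6.1), this gives $\chi(X)=\chi(X_0)+a\kappa$. The two Euler characteristics are equal, so $\kappa=0$.

Lemma 6.1 now shows that $M$ has the same data as $M_0$.

### 6.3 The fundamental group

Suppose that $b_2(M)=1$. Let $F$ be a fibre of $p$, and put
$$U=F\times_YZ=\{(z,z')\in F\times Z\mid q(z)=q(z')\}.$$
This is a bundle of weighted projective spaces over a weighted projective space, so it is simply connected. Define $g:U\to X$ by $g(z,z')=p(z')$.

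By the Leray–Hirsch theorem, $H^*(U)$ is free over $H^*(F)$ on $1,g^*u,\dots,g^*u^{n-1}$. By the relation $f=0$ of Lemma 5.2, the coefficient of $g^*u^{n-1}$ in $g^*u^n$ is a nonzero multiple of $v|_F$. Since $n\ge2$, we have $v|_F\ne0$. Thus $g^*u^n\ne0$.

The map $g$ lifts to the universal cover $\widetilde X$, so $H^{2n}(\widetilde X)\ne0$. Hence $\widetilde X$ is compact, and $\pi_1(X)=\pi_1(M)=\pi_1(Y)$ is finite.

The action lifts to the universal cover $\widetilde M$. It is almost minimal there, with fixed components $\widetilde X$ and $\widetilde Y$. The class $p_*v^n$ has nonzero square on $X$, and therefore on $\widetilde X$. In case (II) of Lemma 5.2, this class is a multiple of $\alpha$ and has square zero. So $\widetilde M$ is in case (I).

It follows that $\chi(\widetilde X)=n+1=\chi(X)$, so the covering is trivial. This completes the proof of Theorem B. ∎

## 7. Proof of Corollary C

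By Theorem B, a multiple of the Kähler class is a generator $x$ of $H^2(M;\mathbb Z)$, and one of two cases occurs.

In the first case, $\dim_{\mathbb C}M=2n$ and $c_1(M)=2nx$. A Fano manifold whose index equals its dimension is a quadric [KO].

In the second case, $\dim_{\mathbb C}M=6$, $c_1(M)=4x$ and $\int_Mx^6=16$. So $M$ is a Fano manifold of Picard number one, coindex three and genus nine. Every such manifold is a linear section of $LG(3,6)$ [Mu, Me]. Since $M$ has dimension six, it is $LG(3,6)$ itself.

Conjugate the circle into the standard maximal torus of the automorphism group, and let $(c_i)$ be its generator. Up to an affine change, the moment map takes the following values at the torus-fixed points:

- $\pm c_0,\dots,\pm c_n$ on the quadric;
- $\pm c_1\pm c_2\pm c_3$ on $LG(3,6)$.

Only two values may occur. In the first case all the $|c_i|$ are therefore equal, and in the second exactly one $c_i$ is nonzero. Since the action is effective, it is conjugate to the action of the model.

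After rescaling, $\omega$ and the pullback of the model form are cohomologous invariant Kähler forms for the same complex structure. Moser's argument on the segment joining them gives an equivariant symplectomorphism, as in [Li]. ∎
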